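# A pigeonhole proof that ray stabilisers in bounded automata groups are ET0L

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop, D'Angeli, Matucci, Nagnibeda, Perego and Rodaro proved that, in a bounded automata group, the words fixing an eventually periodic ray are generated by a computable unambiguous limiting ET0L grammar, and so are the words moving it. We give a short proof from the definitions. We attach a summary of bounded size to each level of the tree, find two levels with the same summary, and read off both grammars from one lemma about cutting walks.

## 1. The theorem

### Bounded automata

Let $C$ be a finite ordered alphabet. An automorphism $x$ of the rooted tree $C^*$ acts on the right on words and on *rays*, the elements of $C^\omega$. Its *section* $x|_v$ at $v\in C^*$ is defined by

$$(vt)\cdot x=(v\cdot x)(t\cdot x|_v)\qquad(t\in C^*\cup C^\omega).\tag{1}$$

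We have $x|_{vu}=(x|_v)|_u$, so $x|_v=1$ implies $x|_{vu}=1$.

We call $x$ a *bounded automaton automorphism* [10] if it has finitely many distinct sections and the number of $v\in C^n$ with $x|_v\ne1$ is bounded independently of $n$. Such automorphisms are given as finite Mealy automata. By minimising the automata we can test whether a section equals another section or the identity.

### Grammars

We use the definitions of [1, §3]. Let $X$ and $V$ be disjoint finite sets of terminals and nonterminals, with start symbol $S\in V$. A *table* assigns to each nonterminal a regular language over $X\cup V$. To apply it, we replace every occurrence of a nonterminal, independently, by a word of its language, and leave the terminals alone. A *derivation tree* for a sequence of tables records all the choices made.

An *unambiguous limiting ET0L grammar* has three tables $\alpha,\beta,\gamma$. It generates the words of $X^*$ derivable from $S$ by some sequence $\alpha\beta^r\gamma$ with $r\ge0$, applied from left to right. It must satisfy three conditions.

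- **(U)** For each $r$, each word over $X\cup V$ has at most one derivation tree from $S$ for $\alpha\beta^r\gamma$.
- **(L)** A word over $X\cup V$ that is derivable from $S$ by $\alpha\beta^r\gamma$ for some $r$ is so derivable for all large $r$.
- **(N)** For each $Z\in V$, we have $\varepsilon\notin\beta(Z)$ and $\gamma(Z)\ne\emptyset$.

**Theorem.** *There is an algorithm which, given a finite set $X$ of bounded automaton automorphisms of $C^*$ and words $a,b\in C^*$ defining a ray $\eta=ab^\omega$, computes unambiguous limiting ET0L grammars for*

$$W^+=\{w\in X^*:\eta\cdot w=\eta\}\qquad\text{and}\qquad W^-=X^*\setminus W^+.$$

For symmetric $X$, this is the main theorem of Bishop, D'Angeli, Matucci, Nagnibeda, Perego and Rodaro [1], who write $W^+=\mathsf{WP}(\langle X\rangle,X,\mathrm{Stab}(\eta))$.

### Previous work

The only earlier proof I know is that of [1]. It has four parts.

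1. Sidki's generation theorem [10] replaces $X$ by a set of finitary and directed automorphisms.
2. To return to $X$, the class of grammars is shown to be closed under injective string transducers, and the original generators are represented by a prefix code.
3. The ray $\eta$, the spines of the directed generators and the images of the spines are brought to a common preperiod and period $\ell$.
4. Three families of nonterminals are indexed by these rays and by words of length $2\ell$, and the tables are constructed case by case.

There are related results on the co-word problem of finitely generated bounded automata groups. Holt and Röver showed that it is indexed [9], and Bishop and Elder showed that it is ET0L [4]. Al Kohli, Holt and Rees strengthened the latter result [2]. Bartholdi recently proved that orbit relations of bounded automatic actions are $\omega$-regular [3], extending work of Bondarenko and Wächter [7]. These results concern different languages.

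### What is new

The new contribution is the proof in Section 2. It works with $X$ as given, so parts 1 and 2 disappear. Part 3 is replaced by one use of the pigeonhole principle (Lemma 1). Part 4 is replaced by one bijection (Lemma 2), which gives the tables $\alpha$ and $\beta$ for both languages, together with unambiguity. We use no structure theory of bounded automata and no closure property of ET0L languages. Only elementary facts about finite automata are assumed.

The proof also gives a bound on the number of nonterminals that does not depend on $\eta$. The construction in [1, §4] introduces at least $|C|^{4\ell}$ nonterminals.

Several ideas are borrowed. Cutting a word at the letters that act deepest in the tree is the idea behind the grammar of [1]. Path decompositions of this kind are classical for random walks on self-similar graphs [8]. Our model graph is a labelled variant of the one in Bondarenko's inflation of tile graphs ([5, Chapter V]; see [6, §2.3.3]). Finite connectivity data are also followed from level to level in [6, 7]. No result from these works is used below.

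## 2. The proof

### 2.1 The summary of a level

For $n\in\{0,1,2,\dots\}\cup\{\omega\}$, let $\Gamma_n$ be the graph with vertex set $C^n$ and, for each $v\in C^n$ and $x\in X$, an edge $(v,x)$ from $v$ to $v\cdot x$ labelled $x$. A word $w\in X^*$ labels exactly one walk from each vertex.

Call the edge $(v,x)$ *active* if $x|_u\ne1$ for every finite prefix $u$ of $v$. For finite $v$ this just means $x|_v\neq1$. By boundedness, there is a $K$ such that $\Gamma_n$ has at most $K$ active edges for every finite $n$. The same bound holds for $\Gamma_\omega$, since any $K+1$ distinct active edges of $\Gamma_\omega$ would truncate to distinct active edges at some finite level.

Let $n$ be finite, and write $\eta=\eta_n\theta_n$ with $|\eta_n|=n$. The *ports* of level $n$ are $\eta_n$ and the endpoints of the active edges of $\Gamma_n$. Number the ports $1,\dots,N_n$ in lexicographic order, and give every other vertex the number $0$. Write $\nu_n(v)$ for the number of $v$.

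For $1\le i\le N_n$ and $0\le j\le N_n$, let $L_n[i,j]\subseteq X^*$ be the set of labels of walks in $\Gamma_n$ that start at port $i$, use no active edge, and end at a vertex numbered $j$. The empty walk is allowed. Each $L_n[i,j]$ is regular, with an explicit automaton on the state set $C^n$.

The *summary* of level $n$ is

$$H_n=\bigl(N_n,\ V_n,\ E_n,\ \nu_n(\eta_n),\ \theta_n\bigr),$$

where

$$
\begin{aligned}
V_n&=\{\text{symbols }[i,j]: L_n[i,j]\ne\emptyset\},\\
E_n&=\{(\nu_n(v),\,x,\,x|_v,\,\nu_n(v\cdot x)) : (v,x)\text{ is an active edge of }\Gamma_n\}.
\end{aligned}
$$

**Lemma 1.** *We can compute $k\ge0$ and $m\ge1$ with $H_k=H_{k+m}$.*

*Proof.* We have $N_n\le2K+1$, the elements of $X$ have finitely many sections, and $ab^\omega$ has finitely many tails $\theta_n$. So $H_n$ takes finitely many values. Each $H_n$ is computable, and equality of eventually periodic rays is decidable. Compute $H_0,H_1,\dots$ until a value repeats. ∎

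### 2.2 Cutting a walk

Fix a finite $n$ and any $m\in\{1,2,\dots\}\cup\{\omega\}$, where $n+\omega=\omega$. Write the vertices of $\Gamma_{n+m}$ as $vt$ with $v\in C^n$ and $t\in C^m$. Call the edge $(vt,x)$ *$n$-deep* if $(v,x)$ is active. Every active edge is $n$-deep. By (1), an edge that is not $n$-deep leaves $t$ unchanged.

The *model* $M(H_n,m)$ is the graph on $\{0,\dots,N_n\}\times C^m$ with the following edges, for every $t\in C^m$:

- a *jump* from $(i,t)$ to $(j,t)$ labelled $[i,j]$, for each $[i,j]\in V_n$;
- a *step* from $(i,t)$ to $(j,\,t\cdot s)$ labelled $x$, for each $(i,x,s,j)\in E_n$.

Call such a step *active* if $s|_u\ne1$ for every finite prefix $u$ of $t$. The model and its set of active steps depend only on $H_n$ and $m$.

Put $\pi(vt)=(\nu_n(v),t)$. A vertex $(i,t)$ with $i\ge1$ has exactly one preimage under $\pi$. By (1), the map $\pi$ identifies the $n$-deep edges of $\Gamma_{n+m}$ with the steps, and the active edges with the active steps.

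A *route* is a walk in the model whose label lies in $V_n(XV_n)^*$. A *filling* of a word

$$Z_0x_1Z_1\cdots x_qZ_q\in V_n(XV_n)^*,$$

or of a route with this label, is a choice of a word $w_h\in L_n[i,j]$ for each position $h$, where $Z_h=[i,j]$. The filling *spells* $w_0x_1w_1\cdots x_qw_q$.

**Lemma 2.** *Let $p$ be a port of level $n$ and let $t\in C^m$. Every $w\in X^*$ is spelled by exactly one filled route starting at $\pi(pt)$. This route ends at $\pi((pt)\cdot w)$, and its steps are the $n$-deep edges of the walk of $w$ from $pt$.*

*Proof.* Cut $w=w_0x_1w_1\cdots x_qw_q$ so that the $x_h$ are the letters at which the walk of $w$ from $pt$ crosses an $n$-deep edge. While $w_h$ is read, the first $n$ letters of the vertex follow a walk in $\Gamma_n$ with no active edge, and the remaining letters do not change. That walk in $\Gamma_n$ starts at $p$ or at the end of an active edge, hence at a port. So $w_h\in L_n[i,j]$, where $i$ and $j$ are the numbers of its two ends. The corresponding jumps, with the $n$-deep edges as steps between them, form a filled route with the stated properties.

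For uniqueness, take any filled route from $\pi(pt)$ that spells $w$, and follow it alongside the walk of $w$. We check by induction that, after each edge of the route, the walk is at a preimage of the route's current vertex. Every edge of the model leaves a vertex $(i,t')$ with $i\ge1$, whose only preimage is $p't'$, where $p'$ is port $i$.

- If the edge is a step, the walk crosses the corresponding $n$-deep edge.
- If it is a jump filled with a word of $L_n[i,j]$, the walk crosses no $n$-deep edge, keeps the suffix $t'$, and arrives at a preimage of $(j,t')$.

Thus the steps occur exactly at the $n$-deep edges of the walk. The filled route is therefore the one constructed above. ∎

Say that a language $R\subseteq V_n(XV_n)^*$ *describes $L$ at level $n$* if spelling is a bijection from the pairs (word of $R$, filling of that word) onto $L$. We use Lemma 2 in the following form.

> **(∗)** Choose a finite set of *allowed* steps and a set $F$ of vertices of the model. Let $R$ be the set of labels of routes from $\pi(pt)$ to $F$ whose steps are all allowed. Then $R$ is regular. It describes at level $n$ the set of words whose walk from $pt$ ends in $\pi^{-1}(F)$ and has all its $n$-deep edges allowed.

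For regularity, note that jumps do not change the second coordinate. Hence only finitely many vertices are reachable from $\pi(pt)$ by jumps and allowed steps. They form a finite automaton, and $R$ is the intersection of its language with $V_n(XV_n)^*$.

### 2.3 Two applications

First we take $m$ finite and allow the steps that are not active. This will give the table $\beta$.

**Lemma 3.** *Let $m$ be finite. From $H_n$ and $m$ alone we can compute $H_{n+m}$ and, for each $[i,j]\in V_{n+m}$, a regular language $B[i,j]$ that describes $L_{n+m}[i,j]$ at level $n$.*

*Proof.* Write $\theta_n=c\,\theta_{n+m}$ with $|c|=m$. In the finite graph $M(H_n,m)$, mark the vertex $(\nu_n(\eta_n),c)=\pi(\eta_{n+m})$ and the endpoints of the active steps. Let $\mu$ number the marked vertices $1,2,\dots$ in lexicographic order, and let $\mu$ be $0$ elsewhere.

Each marked vertex has nonzero first coordinate, so it has a single preimage under $\pi$. These preimages are exactly the ports of level $n+m$, and $\pi$ preserves their lexicographic order. Hence

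$$\nu_{n+m}=\mu\circ\pi.$$

This determines $N_{n+m}$ and $\nu_{n+m}(\eta_{n+m})$. It also determines $E_{n+m}$, which consists of the quadruples $(\mu(i,t),\,x,\,s|_t,\,\mu(j,t\cdot s))$ with $(i,x,s,j)\in E_n$, $t\in C^m$ and $s|_t\neq1$.

For $1\le i\le N_{n+m}$ and $0\le j\le N_{n+m}$, let $B[i,j]$ be the set of labels of routes that start at the marked vertex numbered $i$, use no active step, and end in $\mu^{-1}(j)$. By (∗), it is regular and describes $L_{n+m}[i,j]$ at level $n$. By the definition of $V_n$, every route has a filling. So $[i,j]\in V_{n+m}$ if and only if $B[i,j]\ne\emptyset$, which determines $V_{n+m}$. ∎

Next we take $m=\omega$ and allow the active steps. This will give the table $\alpha$.

Let $W_n^\pm$ be the set of $w\in W^\pm$ such that every $n$-deep edge on the walk of $w$ from $\eta$ in $\Gamma_\omega$ is active. An edge of $\Gamma_\omega$ that is not active is $n$-deep for only finitely many $n$. Since a walk has finitely many edges,

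$$\text{each }w\in W^\pm\text{ lies in }W_n^\pm\text{ for all large }n.\tag{2}$$

**Lemma 4.** *From $H_n$ alone we can compute regular languages $A^+$ and $A^-$ that describe $W_n^+$ and $W_n^-$ at level $n$.*

*Proof.* In $M(H_n,\omega)$, consider the routes that start at $o=\pi(\eta)=(\nu_n(\eta_n),\theta_n)$ and whose steps are all active. Let $A^+$ be the set of labels of those that end at $o$, and $A^-$ the set of labels of those that end elsewhere. There are at most $K$ active steps, and $\pi^{-1}(o)=\{\eta\}$ because $\eta_n$ is a port. By (∗), $A^\pm$ is regular and describes $W_n^\pm$ at level $n$.

To compute the automata, explore the finitely many vertices reachable from $o$ by jumps and active steps. This is effective because every ray we meet is eventually periodic. Indeed, given $t=uv^\omega$ and a section $s$, run $s$ along $t$ until the sequence $s|_u,\ s|_{uv},\ s|_{uv^2},\dots$ repeats a value. This decides whether the step is active and gives a preperiod and period of $t\cdot s$. ∎

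### 2.4 The grammars

Take $k$ and $m$ from Lemma 1. By Lemma 3, $H_n=H_k$ implies $H_{n+m}=H_{k+m}=H_k$. So $H_{k+rm}=H_k$ for every $r\ge0$. Consequently Lemmas 3 and 4 give the *same* languages $B[i,j]$ and $A^\pm$ at all the levels $n=k+rm$.

Fix a sign. Take the nonterminals $V=V_k\cup\{S\}$ and the following tables.

| | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| $S$ | $A^\pm$ | $\{S\}$ | $\{\varepsilon\}$ |
| $[i,j]$ | $\{[i,j]\}$ | $B[i,j]$ | $L_k[i,j]$ |

All entries are computable regular languages. The symbol $S$ never reappears after $\alpha$, so only the entries $A^\pm$, $B[i,j]$ and $L_k[i,j]$ are ever used.

**Claim.** *The derivation trees from $[i,j]$ for $\beta^r\gamma$ yield exactly the words of $L_{k+rm}[i,j]$, each once.*

For $r=0$ this is the definition of $\gamma$. A tree for $\beta^{r+1}\gamma$ consists of a word of $B[i,j]$ together with a tree for $\beta^r\gamma$ from each occurrence of a nonterminal in that word. By induction, this is the same as a word of $B[i,j]$ with a filling at level $k+rm$. Since $B[i,j]$ describes $L_{k+(r+1)m}[i,j]$ at that level, the claim follows.

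By the claim, a derivation tree from $S$ for $\alpha\beta^r\gamma$ is the same as a word of $A^\pm$ with a filling at level $k+rm$. Lemma 4 now gives:

> The derivation trees from $S$ for $\alpha\beta^r\gamma$ yield exactly the words of $W^\pm_{k+rm}$, each once.

In particular, no yield contains a nonterminal, and (U) holds. By (2), the grammar generates $W^\pm$ and satisfies (L). Finally, (N) holds for $S$ by inspection. It holds for $[i,j]$ because $B[i,j]\subseteq V_k(XV_k)^*$ and because $L_k[i,j]\ne\emptyset$ by the definition of $V_k$. This proves the theorem. ∎

**Remark.** Each grammar has at most $(2K+1)(2K+2)+1$ nonterminals, whatever the ray, although the automata defining its tables may grow with $a$ and $b$. The proof never uses inverses, so it also applies to non-invertible Mealy automata satisfying the same boundedness condition.

## 3. An example

Let $C=\{0,1\}$, $X=\{x,y\}$ and $\eta=1^\omega$. Here $x$ changes the first letter and nothing else, while $y$ fixes the first letter and has $y|_0=x$ and $y|_1=y$. These generate the infinite dihedral group.

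For finite $n\ge1$, the active edges of $\Gamma_n$ are the $y$-loops at $1^{n-1}0$ (port 1, section $x$) and at $1^n$ (port 2, section $y$). We find $H_2=H_3$, so we take $k=2$ and $m=1$. The table $\gamma$ lists walks in the following path, whose edges can be crossed in both directions:

$$11\ \overset{x}{\longleftrightarrow}\ 01\ \overset{y}{\longleftrightarrow}\ 00\ \overset{x}{\longleftrightarrow}\ 10.$$

In $M(H_2,1)$, the marked vertices are $(2,0)$ and $(2,1)$, and the only steps that are not active join $(1,0)$ and $(1,1)$. Writing $P=[2,1]\,y$ and $Q=[1,1]\,y$, we read off

$$
\begin{aligned}
\beta[1,1]=\beta[2,2]&=[2,2]\ \cup\ PQ(QQ)^*[1,2],\\
\beta[1,2]=\beta[2,1]&=P(QQ)^*[1,2],\\
\beta[1,0]=\beta[2,0]&=[2,0]\ \cup\ [2,1]\ \cup\ PQ^*([1,0]\cup[1,1]).
\end{aligned}
$$

In $M(H_2,\omega)$, the only active step is the $y$-loop at $(2,1^\omega)$. Hence

$$A^+=([2,2]\,y)^*\,[2,2],\qquad A^-=([2,2]\,y)^*\,([2,0]\cup[2,1]).$$

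## References

[1] A. Bishop, D. D'Angeli, F. Matucci, T. Nagnibeda, D. Perego, E. Rodaro, *On the ET0L subgroup membership problem in bounded automata groups*, J. London Math. Soc. (2026), doi:10.1112/jlms.70538. Section numbers and the description of the proof refer to arXiv:2412.08433.

[2] R. Al Kohli, D. F. Holt, S. Rees, *Groups with ET0L co-word problem*, arXiv:2408.05323.

[3] L. Bartholdi, *Automatic actions I. Bounded automata and orbits*, arXiv:2606.08101.

[4] A. Bishop, M. Elder, *Bounded automata groups are co-ET0L*, LATA 2019; arXiv:1811.10157.

[5] I. Bondarenko, *Groups generated by bounded automata and their Schreier graphs*, PhD thesis, Texas A&M University, 2007.

[6] I. Bondarenko, D. D'Angeli, T. Nagnibeda, *Ends of Schreier graphs and cut-points of limit spaces of self-similar groups*, J. Fractal Geom. 4 (2017); arXiv:1601.07587.

[7] I. Bondarenko, J. P. Wächter, *On orbits and the finiteness of bounded automaton groups*, Internat. J. Algebra Comput. 31 (2021).

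[8] P. J. Grabner, W. Woess, *Functional iterations and periodic oscillations for simple random walk on the Sierpiński graph*, Stochastic Process. Appl. 69 (1997).

[9] D. F. Holt, C. E. Röver, *Groups with indexed co-word problem*, Internat. J. Algebra Comput. 16 (2006).

[10] S. Sidki, *Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity*, J. Math. Sci. 100 (2000).
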